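\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,microtype}
\usepackage[margin=1.2in]{geometry}

\title{Divisor sums in sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand\A{\mathscr{A}}
\newcommand\M{\mathscr{M}}

\begin{document}

\begin{abstract}
Write $s(n)$ for the sum of the divisors of $n$ that are smaller than $n$.
Pollack, Pomerance, and Thompson showed that a set of at most $x^{1/2+o(1)}$
positive integers contains $s(n)$ for only $o(x)$ values of $n\le x$. We give a
short elementary proof, which needs no information about integers with a divisor
near $\sqrt{x}$. It rests on the observation that the two values $s(mp)$ and
$s(mq)$, where $p$ and $q$ are distinct primes, typically leave very few
possibilities for $m$, $p$, and $q$. The same argument gives a nontrivial bound
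for sets of size $x^{\theta}$, for every fixed $\theta<1$.
\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $n$, put $s(n)=\sigma(n)-n$, where $\sigma(n)$ is the sum
of the positive divisors of $n$. This function entered mathematics through the
perfect and amicable numbers of antiquity, yet basic questions about the
distribution of its values are unanswered. One of them is whether a positive
proportion of all integers can be sent by $s$ into a thin set. Erd\H{o}s,
Granville, Pomerance, and Spiro \cite{egps} predicted that this cannot happen.

\begin{conjecture}\label{conj:egps}
The preimage under $s$ of any set of asymptotic density zero again has
asymptotic density zero.
\end{conjecture}

The conjecture has been confirmed for several particular sets, among them the
primes (Pollack \cite{pollack14}), the sums of two squares (Troupe
\cite{troupe}), and the integers with missing digits (Benli, Cesana, Dartyge,
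Dombrowsky, and Thompson \cite{bcddt}). See \cite{bddpt} for a recent account.
For sets about which only the size is known, there is the following theorem of
Pollack, Pomerance, and Thompson \cite[Theorem 1.2]{ppt}.

\begin{thm}\label{thm:main}
Fix a function $\epsilon(x)$ with $\epsilon(x)\to0$ as $x\to\infty$. Uniformly
over all sets $\A$ of positive integers with $\#\A\le x^{1/2+\epsilon(x)}$, we
have
\[ \#\{n\le x: s(n)\in\A\}=o(x)\qquad(x\to\infty). \]
\end{thm}

The purpose of this note is to give a simpler proof. The only earlier proof we
know, that of \cite{ppt}, builds on work of Booker \cite{booker} and treats one
fiber of $s$ at a time. It factors $n=de$, with $d$ the largest divisor of $n$ up
to $\sqrt{x}$, bounds $s(e)$ from above, confines $s(e)$ to a residue class, and
sums over $d$ and $\gcd(d,\sigma(d))$. To reach the exponent
$\frac12+\epsilon(x)$, it uses the theorem that only $o(x)$ integers up to $x$
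have a divisor within a factor $x^{o(1)}$ of $\sqrt{x}$, quoted from Ford
\cite{ford}.

Our proof, given in \S\ref{sec:pairs}, replaces all of these steps by a single
count of \emph{pairs} of elements of $\A$. For primes $p\nmid m$, the numbers
$s(mp)$ lie in the progression $m \bmod s(m)$. Two of them nearly determine
$s(m)$, which divides their difference, and then they nearly determine $m$
itself. The only estimates we quote are the textbook bounds
\begin{equation}\label{eq:textbook}
\tau(h)\ll_\eta h^{\eta}\quad(\eta>0)
\qquad\text{and}\qquad
\sum_{p\le y}\frac{\log p}{p}\ll\log y\quad(y\ge2);
\end{equation}
see \cite[Theorems 315 and 425]{hw}.

Several ingredients are borrowed. As in \cite{ppt}, we discard integers with no
small prime factor or with a large square factor, and we use a small prime factor
to bound $s$ from below. Splitting off the largest prime factor of $n$ is a
standard way of studying $s(n)$; see, e.g., \cite{lp,pt}. Luca and Pomerance
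\cite{lp} combine it with the Cauchy--Schwarz inequality, though they pair
integers with the same value of $s$, while we pair integers with the same
cofactor $m$. The double count is that of K\H{o}v\'ari, S\'os, and Tur\'an
\cite{kst}. A square-root bound of the same shape, for unions of complete
arithmetic progressions with distinct differences, appears in work of Gilboa and
Pinchasi \cite[Theorem 1.1]{gp}.

The argument also says something about much larger sets. In \S\ref{sec:larger} we
deduce the following bound, in which $\rho$ is Dickman's function.

\begin{thm}\label{thm:larger}
Fix $\theta$ with $\frac12<\theta<1$. Uniformly over all sets $\A$ of positive
integers with $\#\A\le x^{\theta}$, we have
\[ \#\{n\le x: s(n)\in\A\}\le
\left(\rho\left(\frac{1}{2\theta-1}\right)+o(1)\right)x\qquad(x\to\infty). \]
\end{thm}

\noindent For instance, $\rho(3)=0.0486\ldots$, so when $x$ is large, a set of at
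most $x^{2/3}$ positive integers contains $s(n)$ for fewer than $5\%$ of the
integers $n\le x$.

\subsection*{Notation}
The letters $\ell,p,q$ stand for primes, and $h,m,n$ for positive integers. The
number of divisors of $n$ is $\tau(n)$, and its largest prime factor is $P(n)$,
with $P(1)=1$. We put $\Psi(x,y)=\#\{n\le x:P(n)\le y\}$. Implied constants are
absolute unless a subscript indicates otherwise. The rate of decay in an
$o$-term may depend on fixed parameters and on the function $\epsilon$, but never
on $\A$.

\section{Counting pairs of values: Proof of Theorem \ref{thm:main}}
\label{sec:pairs}

Fix an integer $K\ge2$ and a real number $\delta\in(0,1)$. Put $y=x^{\delta}$,
and take $x$ so large that $y>K$. Call an integer $n\le x$ \emph{exceptional} if
\begin{enumerate}
\item[(a)] no prime $\ell\le K$ divides $n$, or
\item[(b)] $p^2\mid n$ for some prime $p>y$, or
\item[(c)] $P(n)\le y$.
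\end{enumerate}
The integers with property (a) have density
$\prod_{\ell\le K}(1-1/\ell)\le(\sum_{h\le K}1/h)^{-1}\le1/\log K$, and (b) holds
for at most $\sum_{p>y}x/p^2=o(x)$ integers $n\le x$. As for (c), by
\eqref{eq:textbook} we have
\[ \bigl(\Psi(x,y)-\sqrt{x}\bigr)\log\sqrt{x}
\le\sum_{\substack{n\le x\\P(n)\le y}}\log n
\le\sum_{p\le y}\sum_{j\ge1}\frac{x\log p}{p^j}\ll x\log y, \]
so that $\Psi(x,y)\ll\delta x+\sqrt{x}$.

Suppose that $n\le x$ is not exceptional, and write $n=mp$ with $p=P(n)$. Then
$p>y$ and $p\nmid m$. Some prime $\ell\le K$ divides $m$, whence
$s(m)\ge m/\ell\ge m/K$. Thus $m$ belongs to
\[ \M=\{m\le x/y: m\le Ks(m)\}. \]
For $m\in\M$, let $r(m)$ be the number of primes $p\le x/m$ with $p\nmid m$ and
$s(mp)\in\A$. Then at most $\sum_{m\in\M}r(m)$ non-exceptional $n\le x$ have
$s(n)\in\A$.

Put $D=\max_{h\le x^2}\tau(h)$, so that $D=x^{o(1)}$ by \eqref{eq:textbook}. We
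claim that
\begin{equation}\label{eq:pairs}
\sum_{m\in\M}r(m)(r(m)-1)\le KD\,(\#\A)^2.
\end{equation}
The left side is the number of triples $(m,p,q)$ in which $m\in\M$ and $p,q$ are
distinct primes counted by $r(m)$. Since $s(mp)=(p+1)\sigma(m)-mp$, each triple
gives two elements of $\A$,
\begin{equation}\label{eq:ab}
a=s(mp)=(p+1)s(m)+m,\qquad b=s(mq)=(q+1)s(m)+m.
\end{equation}
They are distinct because $s(m)>0$, and they are at most $x^2$ because
$s(n)\le n^2$. Now suppose that $a$ and $b$ are given. As $s(m)$ divides $a-b$,
there are at most $D$ choices for $t=s(m)$. As $m\equiv a\pmod{t}$ and
$1\le m\le Kt$, each $t$ leaves at most $K$ choices for $m$. Finally, $m$
determines $p$ and $q$ through \eqref{eq:ab}. This proves \eqref{eq:pairs}.

Every integer $r\ge0$ satisfies $r\le1+\sqrt{r(r-1)}$. Since $\#\M\le x/y$, the
Cauchy--Schwarz inequality and \eqref{eq:pairs} give
\[ \sum_{m\in\M}r(m)
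\le\frac{x}{y}+\Biggl(\frac{x}{y}\sum_{m\in\M}r(m)(r(m)-1)\Biggr)^{1/2}
\le\frac{x}{y}+\#\A\cdot\sqrt{\frac{KDx}{y}}. \]
Restoring the exceptional integers, we find that for every finite set $\A$,
\begin{equation}\label{eq:master}
\#\{n\le x:s(n)\in\A\}
\le\frac{x}{\log K}+\Psi(x,x^{\delta})+\#\A\cdot x^{(1-\delta)/2+o(1)}+o(x).
\end{equation}

If $\#\A\le x^{1/2+\epsilon(x)}$, the third term on the right is at most
$x^{1-\delta/2+o(1)}$, which is $o(x)$. Hence
\[ \limsup_{x\to\infty}\ \max_{\#\A\le x^{1/2+\epsilon(x)}}
\frac{\#\{n\le x:s(n)\in\A\}}{x}\ll\frac{1}{\log K}+\delta. \]
The left side depends on neither $K$ nor $\delta$. Letting $K\to\infty$ and
$\delta\to0$ proves the theorem. \qed

\section{Larger sets: Proof of Theorem \ref{thm:larger}}
\label{sec:larger}

Recall that $\rho$ is the continuous function with $\rho(u)=1$ for $0\le u\le1$
and $u\rho'(u)=-\rho(u-1)$ for $u>1$. Dickman's theorem (see
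\cite[Theorem 7.2]{mv}) states that for each fixed $\delta\in(0,1)$,
\[ \Psi(x,x^{\delta})=(\rho(1/\delta)+o(1))x\qquad(x\to\infty). \]
Suppose that $\#\A\le x^{\theta}$, and fix $\delta$ with $2\theta-1<\delta<1$.
Then $\theta+(1-\delta)/2<1$, so \eqref{eq:master} yields
\[ \#\{n\le x:s(n)\in\A\}\le
\left(\frac{1}{\log K}+\rho(1/\delta)+o(1)\right)x, \]
uniformly in $\A$. The theorem follows on letting $K\to\infty$ and letting
$\delta$ decrease to $2\theta-1$. \qed

\end{document}
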